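\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\PHom}{PHom}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Img}{Im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ncrk}{ncrk}
\DeclareMathOperator*{\Res}{Res}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{definition*}{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
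\numberwithin{equation}{section}

\newcommand{\mb}[1]{\mathbb{#1}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\e}{\operatorname{e}}
\newcommand{\ec}{\check{\e}}
\newcommand{\fc}{\check{f}}
\newcommand{\dtc}{\check{\delta}}
\newcommand{\dv}{\underline{\dim}\,}
\newcommand{\cf}[1]{\langle #1\rangle}

\begin{document}

\title[Effective Bounds for Tropical $F$-polynomials]{Effective Bounds for Tropical $F$-polynomials and General Presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fei proved that for a representation $M$ of a finite-dimensional algebra and a weight $\delta$, the tropical $F$-polynomial satisfies $f_M(n\delta)=\hom(n\delta,M)$ for some $n$.
We prove this equality for every weight and every $n>r/2$, where $r$ bounds the ranks of the arrows on $M$. In particular every $n>\frac14\dim M$ works.
In characteristic zero this halves the best known bounds on the blow-up that attains the noncommutative rank, due to Derksen--Makam and to Iwamasa.
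For arbitrary $n$ we bound the difference of the two sides, with a constant $\binom{2n}{n}4^{-n}$ that we show to be optimal for each $n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Let $A=kQ/I$ be a finite-dimensional basic algebra and $M$ a representation of $A$.
A weight $\delta\in\mb{Z}^{Q_0}$, with positive and negative parts $\delta_\pm=\max(\pm\delta,0)$, determines the space of projective presentations
$$\PHom(\delta)=\Hom(P(\delta_-),P(\delta_+))$$
studied in \cite{DF}. Each $d\in\PHom(\delta)$ induces a linear map
$$C(d,M):\Hom(P(\delta_+),M)\to\Hom(P(\delta_-),M).$$
For general $d$, its kernel has dimension $\hom(\delta,M)$ and its cokernel has dimension $\e(\delta,M)$.
Fei compared these numbers with two functions that depend only on the dimension vectors of the subrepresentations of $M$.

\begin{definition*}[\cite{Fe}] The {\em tropical $F$-polynomial} of $M$ and its {\em dual} are
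$$f_M(\delta)=\max_{L\hookrightarrow M}\delta(\dv L)\quad\text{and}\quad \fc_M(\delta)=\max_{M\twoheadrightarrow N}\delta(\dv N).$$
\end{definition*}

\begin{theorem}[{\cite[Theorem 3.6]{Fe}}]\label{T:Fei}
Given $M$ and $\delta$, there is a positive integer $n$ with $f_M(n\delta)=\hom(n\delta,M)$ and $\fc_M(-n\delta)=\e(n\delta,M)$.
\end{theorem}

\noindent It follows that $\frac1n\hom(n\delta,M)$ tends to $f_M(\delta)$, which extends a theorem of Crawley-Boevey \cite{CB} on path algebras.
The proof in \cite{Fe} gives no bound on $n$ and no explicit rate of convergence. We address both points.

\begin{definition*} The {\em arrow rank} $r(M)$ is the largest rank of $M(a)$, where $a$ runs over the arrows of $Q$ that are not loops. It is $0$ if there is no such arrow.
\end{definition*}

\noindent Note that $r(M)\le\max_v\dim M(v)$ and $r(M)\le\frac12\dim M$. Our first main result is the following.

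\begin{theorem}[Theorem \ref{T:uniform}]\label{T:introuniform}
If $2n>r(M)$, then for all $\delta\in\mb{Z}^{Q_0}$ we have
$$f_M(n\delta)=\hom(n\delta,M),\qquad \fc_M(-n\delta)=\e(n\delta,M).$$
In particular, this holds for every $n>\frac14\dim M$.
\end{theorem}

The second main result applies to every $n$. Put
$$b_n=\binom{2n}{n}4^{-n},\quad\text{so that}\quad b_n\sim\frac{1}{\sqrt{\pi n}}.$$

\begin{theorem}[Theorem \ref{T:error}]\label{T:introerror}
For all $M$, $\delta$ and $n\geq1$ we have
$$0\le \frac1n\hom(n\delta,M)-f_M(\delta)\le b_n\big(\delta_+(\dv M)-f_M(\delta)\big).$$
For each $n$, the constant $b_n$ is the smallest possible, even if we only consider generalized Kronecker quivers and $\delta=(1,-1)$.
\end{theorem}

\noindent Neither proof uses Theorem \ref{T:Fei}.

\subsection*{Relation to the Noncommutative Rank}
Let $\X$ be a linear space of matrices, and let $\rho_n(\X)$ be the maximal rank in its {\em blow-up} $\X\otimes\Mat_n(k)$.
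The supremum of $\rho_n(\X)/n$ is the {\em noncommutative rank} $\ncrk\X$ \cite{FR,IQS}.
For the space $\X$ of all maps $C(d,M)$, the equality in Theorem \ref{T:Fei} says precisely that $\rho_n(\X)=n\ncrk\X$ (Proposition \ref{P:dictionary}).
For acyclic quivers this link was used in \cite{DM1,Hu}.

The best earlier bounds on $n$ that we know come from this side.
Derksen and Makam \cite[Theorem 1.8]{DM1} showed that every $n\geq N-1$ works for spaces of $N\times N$ matrices.
Recently Iwamasa \cite[Theorem 1.1]{Iw} showed that every $n\geq r$ works if $\X$ is spanned by one arbitrary matrix together with matrices of rank at most $r$.
Through Proposition \ref{P:dictionary}, that result gives Theorem \ref{T:introuniform} for $n\geq r(M)$.
We improve both bounds by a factor of two.

\begin{theorem}[Theorem \ref{T:blowup} and Corollary \ref{C:half}]\label{T:introblowup}
If $\X$ is spanned by one arbitrary matrix together with matrices of rank at most $r$, then $\rho_n(\X)=n\ncrk\X$ for every $n>r/2$.
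For any space of $N\times N$ matrices the same equality holds for every $n\geq N/2$.
\end{theorem}

Like Iwamasa, we substitute elements of a division algebra of degree $n$ and study the coefficients of the kernel of the resulting matrix.
The key inequality, Lemma \ref{L:terms}, is taken from \cite{Iw}.
The new step is to use it on the kernel and the image at the same time.
For each spanning matrix we obtain two nested subspaces, one from the kernel and one from the image.
We do not show directly that either is constant. We show that they depend on disjoint sets of variables, and this is enough.

In the same language, Theorem \ref{T:introerror} says that $\rho_n(\X)\geq n(1-b_n)\ncrk\X$ is the optimal inequality.
For $n=1$ the inequality is due to Fortin and Reutenauer \cite{FR}, and its optimality to Derksen and Makam \cite{DM2}. Our extremal examples are the ones in \cite{DM2}.

Two limitations should be stated.
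First, we work in characteristic $0$, as in \cite{Fe}, while the bounds of \cite{DM1,Iw} hold in any characteristic.
Second, the threshold in Theorem \ref{T:introuniform} is optimal for $r(M)\le3$, but the known examples only force it to grow like $\sqrt{r(M)}$.
We have not determined its true order of growth (Question \ref{q:sqrt}).

\subsection*{Organization}
In Section \ref{S:review} we translate from presentations to matrix spaces.
In Section \ref{S:uniform} we prove Theorems \ref{T:introuniform} and \ref{T:introblowup} and give two consequences for semi-invariants.
In Section \ref{S:error} we prove Theorem \ref{T:introerror}.
In Section \ref{S:examples} we compare the threshold with the known examples.

\subsection*{Notation and Conventions}
The field $k$ is algebraically closed of characteristic $0$. The quiver $Q$ may have oriented cycles.
Modules are finite-dimensional right modules, and a path $p$ from $u$ to $v$ acts by a map $M(p):M(u)\to M(v)$.
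The letter $n$ always denotes a positive integer.
\begin{align*}
& P_v && \text{the indecomposable projective representation at the vertex $v$}\\
& P(\beta) && \text{the direct sum of $\beta(v)$ copies of $P_v$ over all $v$}\\
& \dv M,\ \dim M && \text{the dimension vector and the total dimension of $M$}\\
& V^* && \text{the dual of a vector space $V$}
\end{align*}

\section{Review on Presentations and Matrix Spaces}\label{S:review}

\subsection{General Presentations}
We have $\Hom(P_v,M)=M(v)$. The space $\Hom(P_v,P_u)$ is spanned by the paths $p$ from $u$ to $v$, and $p$ induces the map $M(p)$.
The definitions give
\begin{equation}\label{eq:euler}
\hom(\delta,M)-\e(\delta,M)=\delta(\dv M)=f_M(\delta)-\fc_M(-\delta).
\end{equation}
So the two equalities in Theorem \ref{T:Fei} are equivalent to each other.
A general injective presentation of weight $\dtc$ similarly defines numbers $\hom(M,\dtc)$ and $\ec(M,\dtc)$.
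By \cite[Section 2.2]{Fe}, the Nakayama functor gives
\begin{equation}\label{eq:nakayama}
\hom(M,\dtc)=\e(-\dtc,M)\quad\text{and}\quad\ec(M,\dtc)=\hom(-\dtc,M).
\end{equation}

\subsection{Blow-ups}
Let $E,F$ be finite-dimensional vector spaces and $\X\subseteq\Hom_k(E,F)$ a linear subspace.
For a subspace $E'\subseteq E$, write $\X E'=\sum_{X\in\X}X(E')$.

\begin{definition} For $p,q\geq0$, let $\rho_{p,q}(\X)$ be the maximal rank of a map $E^p\to F^q$ all of whose blocks lie in $\X$. We put $\rho_n(\X)=\rho_{n,n}(\X)$ and
\begin{equation}\label{eq:ncrk}
\ncrk\X=\dim E-\max_{E'\subseteq E}\big(\dim E'-\dim\X E'\big).
\end{equation}
\end{definition}

\noindent By \cite[Theorem 1]{FR}, this is the rank of $\X$ over the free skew field. We only use the formula \eqref{eq:ncrk}.
A map with blocks in $\X$ sends $(E')^n$ into $(\X E')^n$, and block diagonal maps are allowed. Hence
\begin{equation}\label{eq:trivial}
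n\rho_1(\X)\le\rho_n(\X)\le n\ncrk\X.
\end{equation}
We have $\X(E'+E'')=\X E'+\X E''$ and $\X(E'\cap E'')\subseteq\X E'\cap\X E''$.
So a sum of two maximizers in \eqref{eq:ncrk} is a maximizer, and there is a {\em largest maximizer}.

\begin{lemma}[{{\em cf}. \cite{Fl}}]\label{L:Flanders}
Let $C,C'$ be matrices of the same size over an infinite field. If $\rank(C+tC')\le\rank C$ for all scalars $t$, then $C'(\Ker C)\subseteq\Img C$.
\end{lemma}
\begin{proof} Choose bases in which $C=\left(\begin{smallmatrix}I&0\\0&0\end{smallmatrix}\right)$.
Take the minor of $C+tC'$ formed by the rows and columns of $I$ together with one more row and one more column.
It vanishes identically, and its coefficient of $t$ is the entry of $C'$ in the extra row and column. So the lower right block of $C'$ is zero.
\end{proof}

\subsection{The Matrix Space of a Weight}
Fix $M$ and $\delta$, and write $P_\pm=P(\delta_\pm)$. We put
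$$E=\Hom(P_+,M),\quad F=\Hom(P_-,M),\quad \X(\delta,M)=\{C(d,M)\mid d\in\PHom(\delta)\}.$$
Note that $\dim E=\delta_+(\dv M)$. For acyclic quivers, (2) below is in \cite[Section 3]{Hu}.

\begin{proposition}\label{P:dictionary} The space $\X=\X(\delta,M)$ has the following properties.
\begin{enumerate}
\item $\hom(n\delta,M)=n\dim E-\rho_n(\X)$.
\item $f_M(\delta)=\dim E-\ncrk\X$.
\item $\X$ is spanned by maps of rank at most $r(M)$.
\end{enumerate}
\end{proposition}
\begin{proof} (1) An element of $\PHom(n\delta)$ is an $n\times n$ matrix with entries in $\PHom(\delta)$.

(2) If $L\subseteq M$ and $E'=\Hom(P_+,L)$, then $\X E'\subseteq\Hom(P_-,L)$. So the maximum in \eqref{eq:ncrk} is at least $f_M(\delta)$.
Conversely, let $E'$ be the largest maximizer.
For $g\in\Aut(P_+)$ we have $\X(E'g)=\X E'$, so $E'g=E'$. The algebra $\End(P_+)$ is spanned by its units, so it preserves $E'$.
Let $\phi_1,\dots,\phi_s$ be a basis of $E'$, and let $L$ be the image of $(\phi_1,\dots,\phi_s):P_+^s\to M$.
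Every map from $P_\pm$ to $L$ lifts to $P_+^s$. Therefore $\Hom(P_+,L)=E'$ and $\Hom(P_-,L)=\X E'$.
Thus $\dim E'-\dim\X E'=\delta(\dv L)\le f_M(\delta)$.

(3) The space $\X$ is spanned by maps with a single nonzero block $M(p)$, where $p$ is a path from $u$ to $v$ and $\delta(u)>0>\delta(v)$.
Since $u\neq v$, the path contains an arrow that is not a loop. So $\rank M(p)\le r(M)$.
\end{proof}

\section{A Uniform Multiple for All Weights}\label{S:uniform}

\subsection{Statements and Consequences}
\begin{theorem}\label{T:uniform}
Suppose that $2n>r(M)$. Then for all $\delta,\dtc\in\mb{Z}^{Q_0}$ we have
\begin{align*}
f_M(n\delta)&=\hom(n\delta,M), & \fc_M(-n\delta)&=\e(n\delta,M);\\
\fc_M(n\dtc)&=\hom(M,n\dtc), & f_M(-n\dtc)&=\ec(M,n\dtc).
\end{align*}
\end{theorem}

By Proposition \ref{P:dictionary}, the first equality is the case $X_0=0$ of the next theorem.
The other three then follow from \eqref{eq:euler} and \eqref{eq:nakayama}.

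\begin{theorem}\label{T:blowup}
Let $\X\subseteq\Hom_k(E,F)$ be spanned by $X_0,X_1,\dots,X_m$, and suppose that $\rank X_i<2n$ for $1\le i\le m$. Then $\rho_n(\X)=n\ncrk\X$.
\end{theorem}

We record two consequences first.

\begin{corollary}\label{C:half}
For any matrix space $\X$, we have $\rho_n(\X)=n\ncrk\X$ whenever $2n\geq\ncrk\X$.
Consequently, the null cone for the left-right action of $\SL_N\times\SL_N$ on tuples of $N\times N$ matrices is defined by invariants of degree $N\lceil N/2\rceil$.
\end{corollary}
\begin{proof} If $\rho_1(\X)=\ncrk\X$, use \eqref{eq:trivial}. Otherwise every element of $\X$ has rank less than $\ncrk\X\le2n$, and Theorem \ref{T:blowup} applies.

By \cite[Section 1.2]{DM1}, a tuple $(X_i)$ lies outside the null cone if and only if $\det(\sum_iX_i\otimes Z_i)\neq0$ for some square matrices $Z_i$ of a common size.
In that case its span has noncommutative rank $N$ by \eqref{eq:trivial}, so we can take the $Z_i$ of size $\lceil N/2\rceil$.
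\end{proof}

\noindent The degree obtained in \cite{DM1} is $N(N-1)$.
Recall from \cite{Ki} that $M$ is {\em $\delta$-semistable} if and only if $\delta(\dv M)=0$ and $f_M(\delta)=0$.

\begin{corollary}\label{C:semistable}
Let $\alpha$ be a dimension vector with $\delta(\alpha)=0$. Suppose that $2n>\max_v\alpha(v)$ or $4n>\sum_v\alpha(v)$.
Then an $\alpha$-dimensional representation $M$ is $\delta$-semistable if and only if $\det C(d,M)\neq0$ for some $d\in\PHom(n\delta)$.
\end{corollary}
\begin{proof} Either hypothesis gives $2n>r(M)$. So $f_M(\delta)=0$ if and only if $\hom(n\delta,M)=0$.
\end{proof}

\noindent For acyclic quivers, other effective statements of this type are in \cite{BDF,DM1}.

\subsection{Division Algebras}
In this subsection and the next, $K$ is any field of characteristic $0$, and $D$ is a central division $K$-algebra with $\dim_KD=n^2$. Tensor products and duals are over $K$.
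We use the standard fact that
\begin{equation}\label{eq:sandwich}
D\otimes D^{\rm op}\to\End_K(D),\qquad a\otimes b\mapsto(\xi\mapsto a\xi b)
\end{equation}
is an isomorphism. We reproduce Iwamasa's proof of the following lemma.

\begin{lemma}[{\cite[Lemma 2.5]{Iw}}]\label{L:terms}
Let $G(\xi)=\sum_{l=1}^sa_l\xi q_l$ with $a_l,q_l\in D$. If $G\neq0$, then $s\cdot\dim_KG(D)\geq n^2$.
\end{lemma}
\begin{proof} After decreasing $s$, we may assume that the $q_l$ are linearly independent over $K$ and that $a_1\neq0$.
The vectors $(pq_1,\dots,pq_s)$ for $p\in D$ span $D^s$ as a right $D$-space.
Otherwise we would have a nontrivial identity $\sum_la_l'pq_l=0$ for all $p$, contradicting \eqref{eq:sandwich}.
So there are $p_1,\dots,p_s$ and $c_1,\dots,c_s$ in $D$ such that $\sum_hp_hq_lc_h$ equals $1$ for $l=1$ and $0$ for $l>1$. Then
$$\sum_{h=1}^sG(\xi p_h)c_h=a_1\xi\qquad\text{for all }\xi\in D.$$
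As a $K$-linear function of $\xi$, the right side has rank $n^2$, and each summand on the left has rank at most $\dim_KG(D)$.
\end{proof}

Let $Y$ be a $K$-space and $Z$ a subset of $Y\otimes D$.
The {\em coefficient space} $\cf{Z}\subseteq Y$ is the span of all $(1\otimes\pi)(z)$ with $z\in Z$ and $\pi\in D^*$.
It is the smallest subspace $Y'$ with $Z\subseteq Y'\otimes D$.
A $K$-linear map defined on $Y$ is extended to $Y\otimes D$ without change of notation.

\subsection{The Kernel and the Image}
Let $X_0,\dots,X_m:E\to F$ be linear maps of finite-dimensional $K$-spaces.
For $x=(x_1,\dots,x_m)\in D^m$ we have the right $D$-linear map
$$C(x):E\otimes D\to F\otimes D,\qquad e\otimes p\mapsto X_0e\otimes p+\sum_{i=1}^mX_ie\otimes x_ip.$$
We regard $D^m$ as an affine space of dimension $mn^2$ over $K$, with the Zariski topology.
All points considered are $K$-points. They are dense because $K$ is infinite.
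For $1\le i\le m$, put $Y_i=X_i(E)$ and
\begin{align*}
T_i(x)&=X_i\cf{\Ker C(x)}\subseteq Y_i,\\
R_i(x)&=\{y\in Y_i\mid y\otimes1\in\Img C(x)\}.
\end{align*}

On the open set where $C(x)$ has maximal rank, its kernel, image and cokernel are vector bundles.
There $T_i$ is the image of the bundle map $\Ker C\otimes D^*\to Y_i$, and $R_i$ is the kernel of the bundle map from $Y_i$ to the cokernel of $C$.
We fix a nonempty open subset $\Omega$ on which these maps also have constant rank.
Then $T_i$ and $R_i$ are morphisms from $\Omega$ to Grassmannians of $Y_i$. We put
$$t_i=\dim T_i(x),\qquad s_i=\dim Y_i/R_i(x)\qquad(x\in\Omega).$$

\begin{lemma}\label{L:nested} For $x\in\Omega$ we have $T_i(x)\subseteq R_i(x)$. Hence $t_i+s_i\le\rank X_i$.
\end{lemma}
\begin{proof} Let $\phi\in\Ker C(x)$ and write $X_i\phi=\sum_ly_l\otimes p_l$.
Apply Lemma \ref{L:Flanders} over $K$ to the perturbation of $x_i$ by $a\in D$. We get $\sum_ly_l\otimes ap_l\in\Img C(x)$.
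The image is a right $D$-subspace, so it contains $\sum_ly_l\otimes ap_lb$ for all $a,b\in D$.
By \eqref{eq:sandwich} it contains $\sum_ly_l\otimes\pi(p_l)$ for every $\pi\in D^*$.
The vectors $\sum_l\pi(p_l)y_l$, for all $\phi$ and $\pi$, span $T_i(x)$.
\end{proof}

For $1\le j\le m$ and $\xi\in D$, let $\partial_{j,\xi}$ be the derivative in the direction that adds $\xi$ to $x_j$.
It is $K$-linear in $\xi$, and $\partial_{j,\xi}C=X_j\otimes\xi$, where $\xi$ acts by left multiplication.

\begin{lemma}\label{L:rigid} Let $1\le i,j\le m$.
\begin{enumerate}
\item If $t_it_j<n^2$, then $\partial_{j,\xi}T_i=0$ on $\Omega$ for all $\xi\in D$.
\item If $s_is_j<n^2$, then $\partial_{j,\xi}R_i=0$ on $\Omega$ for all $\xi\in D$.
\end{enumerate}
\end{lemma}
\begin{proof} Fix $x\in\Omega$. Sections below are regular near $x$, and after differentiating we evaluate everything at $x$.

(1) Let $\lambda$ be a section of the annihilator $T_i^\perp\subseteq Y_i^*$, and $\phi$ a section of $\Ker C$.
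The $D$-valued function $\lambda X_i\phi$ is zero. Differentiating it gives two expressions for one $K$-linear map $G:D\to D$:
\begin{equation}\label{eq:G1}
G(\xi):=(\partial_{j,\xi}\lambda)X_i\phi=-\lambda X_i\,\partial_{j,\xi}\phi.
\end{equation}
Since $X_i\phi\in T_i(x)\otimes D$, we can write $X_i\phi=\sum_{l=1}^{t_i}y_l\otimes p_l$.
By the first expression, $G(D)$ lies in the $K$-span of the $p_l$. So $\dim_KG(D)\le t_i$.

Choose a right $D$-linear map $g:F\otimes D\to E\otimes D$ with $C(x)gC(x)=C(x)$.
Differentiating $C\phi=0$ gives $C\,\partial_{j,\xi}\phi=-(X_j\otimes\xi)\phi$. Hence
$$\partial_{j,\xi}\phi+g(X_j\otimes\xi)\phi\in\Ker C(x).$$
The map $\lambda X_i$ vanishes on $\Ker C(x)$. Write $X_j\phi=\sum_{l=1}^{t_j}y'_l\otimes q_l$. Then the second expression in \eqref{eq:G1} becomes
$$G(\xi)=\lambda X_ig\Big(\sum_{l=1}^{t_j}y_l'\otimes\xi q_l\Big)=\sum_{l=1}^{t_j}a_l\,\xi\,q_l,\qquad a_l=\lambda X_ig(y'_l\otimes1)\in D.$$
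By Lemma \ref{L:terms}, $G=0$.
Every vector of $\Ker C(x)$ extends to a section $\phi$, so $\partial_{j,\xi}\lambda$ annihilates $T_i(x)$.
This holds for every section $\lambda$ of $T_i^\perp$, which means that $\partial_{j,\xi}T_i=0$ at $x$.

(2) Let $y$ be a section of $R_i$. As $C$ has constant rank, there is a regular function $z$ near $x$, with values in $E\otimes D$, such that $Cz=y\otimes1$.
Let $\psi:F\otimes D\to D$ be a right $D$-linear map that vanishes on $\Img C(x)$.
Differentiating $Cz=y\otimes1$ and applying $\psi$ gives
\begin{equation}\label{eq:G2}
G(\xi):=\psi(\partial_{j,\xi}y\otimes1)=\psi\big((X_j\otimes\xi)z\big).
\end{equation}
By the first expression, $G(D)\subseteq\psi(Y_i\otimes1)$. This space has dimension at most $s_i$, because $\psi$ vanishes on $R_i(x)\otimes1$.
Next write $X_jz\equiv\sum_{l=1}^{s_j}y'_l\otimes q_l$ modulo $R_j(x)\otimes D$.
Since $\psi$ vanishes on $R_j(x)\otimes D$, the second expression in \eqref{eq:G2} becomes
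$$G(\xi)=\sum_{l=1}^{s_j}\psi(y'_l\otimes1)\,\xi\,q_l.$$
By Lemma \ref{L:terms}, $G=0$. This holds for all $\psi$, so $\partial_{j,\xi}y\in R_i(x)$. Thus $\partial_{j,\xi}R_i=0$ at $x$.
\end{proof}

We now combine the two halves of Lemma \ref{L:rigid}. The point is that the inclusion of Lemma \ref{L:nested} persists when its two sides are evaluated at different points.

\begin{lemma}\label{L:separate} Suppose that $\rank X_i<2n$ for $1\le i\le m$. Fix $i\geq1$ and $x\in\Omega$.
Then $T_i(x')\subseteq R_i(x)$ for all $x'$ in a nonempty open subset of $\Omega$.
\end{lemma}
\begin{proof} By Lemma \ref{L:nested}, we have $t_js_j\le\frac14(t_j+s_j)^2<n^2$ for $1\le j\le m$. Therefore
$$(t_it_j)(s_is_j)<n^4.$$
Let $J=\{j\mid t_it_j<n^2\}$. For $j\notin J$ we then have $s_is_j<n^2$.
In characteristic $0$, a morphism with zero differential on an open subset of an affine space is constant.
So by Lemma \ref{L:rigid}, $T_i$ takes the same value at any two points of $\Omega$ that agree outside $J$.
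Likewise $R_i$ takes the same value at any two points of $\Omega$ that agree on $J$.

Given $x'$, define $x''$ by $x''_j=x_j$ for $j\in J$ and $x''_j=x'_j$ for $j\notin J$.
The set of $x'\in\Omega$ with $x''\in\Omega$ is open and contains $x$. For such $x'$, Lemma \ref{L:nested} gives
\[T_i(x')=T_i(x'')\subseteq R_i(x'')=R_i(x).\qedhere\]
\end{proof}

\begin{proposition}\label{P:shrunk} Suppose that $\rank X_i<2n$ for $1\le i\le m$.
Then there is a subspace $E_0\subseteq E$ such that $F_0=\sum_{i=0}^mX_i(E_0)$ satisfies
$$\dim_D\Ker C(x)=\dim E_0-\dim F_0\qquad\text{for general }x\in D^m.$$
\end{proposition}
\begin{proof} Consider the subspaces $E'\subseteq E$ such that $\Ker C(x)\subseteq E'\otimes D$ for all $x$ in some nonempty open set.
They are closed under intersection. Let $E_0$ be the smallest one.
Replacing $E,F$ by $E_0,F_0$ does not change the kernel at a general point, and it does not increase the ranks of the $X_i$.
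So we may assume that $E=E_0$ and $F=F_0$. We must show that $C(x)$ is surjective for $x\in\Omega$, where $\Omega$, $T_i$ and $R_i$ now refer to the restricted maps.

By minimality, the spaces $\cf{\Ker C(x')}$ span $E$ when $x'$ runs over any nonempty open set.
Hence the spaces $T_i(x')$ span $Y_i$ when $x'$ runs over any nonempty open set.
Lemma \ref{L:separate} now gives $R_i(x)=Y_i$. So $\Img C(x)$ contains $Y_i\otimes D$ for $1\le i\le m$.
For $e\in E$ it then also contains
$$X_0e\otimes1=C(x)(e\otimes1)-\sum_{i=1}^mX_ie\otimes x_i.$$
Since $F=\sum_{i=0}^mX_i(E)$, the map $C(x)$ is surjective.
\end{proof}

\subsection{Proof of Theorem \ref{T:blowup}}
Let $\zeta\in k$ be a primitive $n$-th root of unity, and let $D$ be the skew field of fractions of $k\langle u,v\rangle/(vu-\zeta uv)$.
It has dimension $n^2$ over its center $K=k(u^n,v^n)$.
Apply Proposition \ref{P:shrunk} to the maps $X_i$ with scalars extended to $K$.
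We obtain subspaces $E_0,F_0$ over $K$ and a point $x\in D^m$ such that $C(x)$ has rank
$$\rho=\dim E-\dim E_0+\dim F_0$$
over $D$.

Consider the pairs $(E',F')$ of subspaces of dimensions $\dim E_0$ and $\dim F_0$ with $\X E'\subseteq F'$.
They form a closed subscheme of a product of Grassmannians over $k$.
It has a $K$-point, so it is nonempty and has a $k$-point. By \eqref{eq:ncrk}, $\ncrk\X\le\rho$.

Row and column operations over $D$ bring $C(x)$ to the form $\left(\begin{smallmatrix}I_\rho&0\\0&0\end{smallmatrix}\right)$.
So under a splitting $D\otimes_K\overline K\cong\Mat_n(\overline K)$, it becomes an element of $\X\otimes_k\Mat_n(\overline K)$ of rank $n\rho$.
Some minor of size $n\rho$ is therefore a nonzero polynomial on $\X\otimes_k\Mat_n(k)$.
Hence $\rho_n(\X)\geq n\rho\geq n\ncrk\X$. The reverse inequality is \eqref{eq:trivial}. \qed

\section{The Optimal Error Term}\label{S:error}

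Recall that $b_n=\binom{2n}{n}4^{-n}$.

\begin{theorem}\label{T:error} For every matrix space $\X$ and every $n$ we have
\begin{equation}\label{eq:ratio}
\rho_n(\X)\geq n(1-b_n)\ncrk\X.
\end{equation}
Consequently, for all $M$ and $\delta$,
\begin{equation}\label{eq:error}
0\le\frac1n\hom(n\delta,M)-f_M(\delta)\le b_n\big(\delta_+(\dv M)-f_M(\delta)\big).
\end{equation}
For each $n$, both statements become false if $b_n$ is replaced by a smaller constant.
\end{theorem}

\noindent By Proposition \ref{P:dictionary}, \eqref{eq:error} follows from \eqref{eq:trivial} and \eqref{eq:ratio}.
By \eqref{eq:euler} and \eqref{eq:nakayama}, there are corresponding bounds for the other three equalities of Theorem \ref{T:uniform}.

\subsection{Rectangular Blow-ups}
Derksen and Makam \cite{DM1} proved that $\rho_{p,q}=\rho_{p,q}(\X)$ is concave in $p$ and in $q$ separately. We need an inequality that couples the two directions.

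\begin{lemma}\label{L:heat} For $p,q\geq1$ we have
$2\rho_{p,q}\geq\rho_{p-1,q}+\rho_{p,q-1}+\ncrk\X$.
\end{lemma}
\begin{proof} Let $C:E^p\to F^q$ be a general map with blocks in $\X$.
Let $C'$ be obtained from it by deleting the last block column, and $C''$ by deleting the last block row.
The three maps have ranks $\rho_{p,q}$, $\rho_{p-1,q}$ and $\rho_{p,q-1}$.
Let $E'\subseteq E$ be the image of $\Ker C$ under the last projection $E^p\to E$.

The kernel of $\Ker C\to E'$ is $\Ker C'$. Hence
$$\rho_{p,q}-\rho_{p-1,q}=\dim E-\dim E'.$$
Apply Lemma \ref{L:Flanders} to the perturbations of $C$ supported in the block $(q,p)$.
It shows that $\Img C$ contains $0\oplus\cdots\oplus0\oplus\X E'$.
This subspace is killed by the surjection $\Img C\to\Img C''$. Hence
$$\rho_{p,q}-\rho_{p,q-1}\geq\dim\X E'.$$
Add the two relations and use \eqref{eq:ncrk}.
\end{proof}

\begin{proof}[Proof of \eqref{eq:ratio}]
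The recursion in Lemma \ref{L:heat} is that of Banach's matchbox problem.
Let $S_l$ be a sum of $l$ independent uniformly random signs, and put
$$\gamma(p,q)=\tfrac12\big(p+q-\mb{E}\,|p-q+S_{p+q}|\big).$$
Since $p+S_p$ is nonnegative with mean $p$, we have $\gamma(p,0)=0$. Similarly $\gamma(0,q)=0$.
Conditioning on the first sign gives
$$2\gamma(p,q)=\gamma(p-1,q)+\gamma(p,q-1)+1\qquad(p,q\geq1).$$
By Lemma \ref{L:heat} and induction on $p+q$, we get $\rho_{p,q}\geq\gamma(p,q)\ncrk\X$. Finally,
$$\mb{E}\,|S_{2n}|=\frac{2}{4^n}\sum_{j>n}(2j-2n)\binom{2n}{j}
=\frac{4n}{4^n}\sum_{j>n}\left[\binom{2n-1}{j-1}-\binom{2n-1}{j}\right]=2nb_n.$$
So $\gamma(n,n)=n(1-b_n)$.
\end{proof}

\subsection{The Case of Exterior Algebras}
Let $V$ and $W$ be $n$-dimensional spaces, and let $w_1,\dots,w_n$ be a basis of $W$.
Write $\Lambda$ for the exterior algebra of $V\otimes W^*$. The map
$$\kappa:\Lambda\otimes V\to\Lambda\otimes W,\qquad\omega\otimes v\mapsto\sum_{b=1}^n\big((v\otimes w_b^*)\wedge\omega\big)\otimes w_b$$
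is $\GL(V)\times\GL(W)$-equivariant.

\begin{lemma}\label{L:exterior} We have $\dim\Ker\kappa\geq2^{n^2}nb_n$.
\end{lemma}
\begin{proof} We use the formulas of Cauchy and Pieri and the Borel--Weil--Bott theorem \cite[Sections 2.3 and 4.1]{We}.
Write $\mb{S}_\lambda$ for the Schur functor and $\lambda'$ for the conjugate partition. Cauchy's formula is
$$\Lambda=\bigoplus_\lambda\mb{S}_\lambda V\otimes\mb{S}_{\lambda'}W^*,$$
where $\lambda$ has at most $n$ parts and $\lambda_1\le n$.
Let $\mu$ run over the partitions with at most $n-1$ parts and $\mu_1\le n$.
By Pieri's formula, $\Lambda\otimes V$ contains the direct sum of the modules $\mb{S}_{(n+1,\mu)}V\otimes\mb{S}_{(n,\mu)'}W^*$.
No $\GL(V)$-constituent of $\Lambda\otimes W$ has first part $n+1$, so this sum lies in $\Ker\kappa$.
The modules $\mb{S}_{(n,\mu)'}W^*$ and $\mb{S}_{\mu'}W^*$ differ by a determinant. Hence
$$\dim\Ker\kappa\geq\Sigma:=\sum_\mu\dim\mb{S}_{(n+1,\mu)}V\cdot\dim\mb{S}_{\mu'}W^*.$$

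Let $0\to\mc{R}\to V\otimes\mc{O}\to\mc{O}(1)\to0$ be the tautological sequence on $\mb{P}^{n-1}$.
Since $\mu_1\le n+1$, the bundle $\mc{O}(n+1)\otimes\mb{S}_\mu\mc{R}$ has space of sections $\mb{S}_{(n+1,\mu)}V$ and no higher cohomology.
Cauchy's formula for $\mc{R}\otimes W^*$ now gives
$$\Sigma=\chi\Big(\mb{P}^{n-1},\ \mc{O}(n+1)\otimes\textstyle\bigwedge^\bullet(\mc{R}\otimes W^*)\Big),$$
where $\bigwedge^\bullet$ is the direct sum of all exterior powers.
The rational Grothendieck ring of $\mb{P}^{n-1}$ is $\mb{Q}[z]/(z-1)^n$ with $z=[\mc{O}(1)]$.
In this ring $(1+z)[\bigwedge^\bullet\mc{R}]=2^n$, so the bundle above has class $2^{n^2}z^{n+1}/(1+z)^n$.
For a rational function $h$ regular at $1$, we have
$$\chi(h(z))=\Res_{z=1}\frac{h(z)z^{n-1}}{(z-1)^n}\,dz.$$
Indeed, both sides depend only on $h$ modulo $(z-1)^n$, and both equal $\binom{a+n-1}{n-1}$ for $h=z^a$.
Substituting $w=z^2$, we obtain
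\[2^{-n^2}\Sigma=\Res_{z=1}\frac{z^{2n}\,dz}{(z^2-1)^n}=\frac12\Res_{w=1}\frac{w^{n-1/2}\,dw}{(w-1)^n}=\frac12\binom{n-1/2}{n-1}=nb_n.\qedhere\]
\end{proof}

\begin{proof}[Proof that $b_n$ is optimal]
Let $Q$ be the quiver with $m=2s+1$ arrows from $1$ to $2$, and let $\delta=(1,-1)$.
Following \cite{DM2}, define $M_s$ by
$$M_s(1)=\textstyle\bigwedge^sk^m,\qquad M_s(2)=\bigwedge^{s+1}k^m,$$
with the $i$-th arrow acting as exterior multiplication by the $i$-th basis vector.
Both spaces have dimension $N_s=\binom{2s+1}{s}$.
The largest maximizer in \eqref{eq:ncrk} for $\X(\delta,M_s)$ is $\GL_m$-stable, so it is $0$ or $M_s(1)$.
Both give the value $0$. Hence $f_{M_s}(\delta)=0$ by Proposition \ref{P:dictionary}.

A presentation $d\in\PHom(n\delta)$ is an $n\times n$ matrix of vectors in $k^m$.
If $m\geq n^2$ and $d$ is general, these vectors are linearly independent.
We identify their span with $V\otimes W^*$ and choose a complement $U$, so that $\bigwedge^\bullet k^m=\Lambda\otimes\bigwedge^\bullet U$.
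Then $C(d,M_s)$ is the part of $\kappa\otimes1$ in degree $s$.
If $h_j$ is the dimension of $\Ker\kappa$ in degree $j$, we get
$$\hom(n\delta,M_s)=\sum_{j=0}^{n^2}h_j\binom{2s+1-n^2}{s-j}.$$
For fixed $n$ and $j$, the ratio $\binom{2s+1-n^2}{s-j}/N_s$ tends to $2^{-n^2}$ as $s\to\infty$. So Lemma \ref{L:exterior} gives
$$\lim_{s\to\infty}\frac{\hom(n\delta,M_s)}{nN_s}=\frac{\dim\Ker\kappa}{n\,2^{n^2}}\geq b_n.$$
Since $\delta_+(\dv M_s)-f_{M_s}(\delta)=N_s$, no smaller constant works in \eqref{eq:error}. The same then holds for \eqref{eq:ratio}.
\end{proof}

\section{Examples}\label{S:examples}

Let $\nu(r)$ be the least positive integer such that $f_M(n\delta)=\hom(n\delta,M)$ for all $n\geq\nu(r)$, all algebras, all weights $\delta$, and all $M$ with $r(M)\le r$.
Theorem \ref{T:uniform} says that $\nu(r)\le\lfloor r/2\rfloor+1$.

\begin{example}\label{ex:skew}
Let $M$ be the representation of the three-arrow Kronecker quiver given by a basis of the skew-symmetric $3\times3$ matrices, as in \cite[Example 3.7]{Fe}.
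Then $r(M)=2$. For $\delta=(1,-1)$ we have $f_M(\delta)=0$ and $\hom(\delta,M)=1$.
So $\nu(1)=1$ and $\nu(2)=\nu(3)=2$, and Theorem \ref{T:uniform} is optimal for $r\le3$.
In particular, if all the spaces $M(v)$ have dimension at most $3$, then $f_M(\delta)=\frac12\hom(2\delta,M)$ for every $\delta$.
\end{example}

\begin{example}\label{ex:CH}
For each $l\geq2$, Derksen and Makam \cite[Section 4]{DM1} use the Cayley--Hamilton theorem to construct a space of square matrices of size $l^2-1$ whose $n$-th blow-up contains an invertible matrix for $n=l$ but not for any $n<l$.
Regard a basis of this space as a representation of a generalized Kronecker quiver, and take $\delta=(1,-1)$. Together with Theorem \ref{T:uniform}, this gives
$$\lfloor\sqrt{r+1}\rfloor\le\nu(r)\le\lfloor r/2\rfloor+1.$$
\end{example}

\begin{question}\label{q:sqrt} Is $\nu(r)=O(\sqrt r)$?
\end{question}

\noindent We can neither prove nor disprove this. It cannot be reached by sharpening Lemma \ref{L:terms}.
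In the division algebra used for Theorem \ref{T:blowup}, the map $\xi\mapsto\sum_{l=0}^{n-1}u^l\xi u^{-l}$ has $n$ terms, and its image $K(u)$ has dimension $n$. So that lemma is already an equality there.

\end{document}
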